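\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\CMF}{\textsc{Constrained Multilinear Fitting}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Approximation Schemes for Low-Rank Approximation Problems\\ with Shared and Constrained Factors}
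\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every polynomial latent factor model of fixed dimension and degree can be fitted to a fully observed matrix or tensor with relative error $\eps$ in polynomial time. The tensor may have any fixed order. The same factor may appear in several modes, as in $UU^\intercal$. Each row of a factor may have its own semialgebraic constraint, and the error may be any entrywise $\ell_p$ loss with rational $p\ge0$. For models with finitely many labels and Hamming error we give a linear time scheme, in which the dependence on $\eps$ multiplies only the side length of the tensor. This extends the known schemes for binary matrices to GF(2) and Boolean tensors, to symmetric factorizations, to overlapping correlation clustering, and to editing a graph or hypergraph into a blow-up of an arbitrary fixed template. The main idea is to charge each label a price equal to its sensitivity. Under these prices the objective has curvature proportional to the optimum, so a constant number of sampled best response steps is enough.
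\end{abstract}

\section{Introduction}

We introduce a fitting problem that contains low-rank approximation of matrices and tensors, symmetric or not, together with many graph clustering problems.

The schemes of Fomin et al.~\cite{FGLPS} and Ban et al.~\cite{Ban} approximate a binary matrix by a product $UV$ of two independent factors. Both use the fact that once $V$ is fixed, the rows of $U$ can be chosen separately. This fails for $UU^\intercal$, and for every other model that describes relations within one set of objects, such as a graph, a table of distances or a moment tensor. We show that independence of the factors is not needed. Neither are a finite alphabet and the restriction to matrices.

\begin{definition}[Tables and entries]
Let $X$ be a set of \emph{indices}, partitioned into \emph{sorts}. A \emph{table} of order $j\ge1$ is a sequence $(Y_1,\dots,Y_j)$ of sorts, with repetitions allowed. Its \emph{entries} are all tuples of pairwise distinct indices in $Y_1\times\dots\times Y_j$. Entries of different tables are regarded as different.
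\end{definition}

Errors are measured by a loss $\phi$ on a field $\F$, determined by a fixed rational $p\ge0$. For $p=0$ the field is arbitrary, $\phi(0)=0$, and $\phi(z)=1$ for $z\neq0$. For $p>0$ we take $\F=\R$ and $\phi(z)=|z|^p$.

\defproblem{\CMF}{A set $X$ of $n$ indices, and $m$ tables of order at most $d$ with $N$ entries in total. A value $A_e\in\F$ for every entry $e$. For every table $T$ of order $j$, a multilinear form $G_T\colon(\F^r)^j\to\F$, called its \emph{core}. For every $x\in X$, a nonempty list $L_x\subseteq\F^r$ of \emph{labels}.}{Choose labels $u_x\in L_x$ minimizing $\cost(u)=\sum_e\phi(G_e(u)-A_e)$, where $G_e(u)=G_T(u_{x_1},\dots,u_{x_j})$ for an entry $e=(x_1,\dots,x_j)$ of $T$.}

For example, let $X$ be the vertex set of a graph with adjacency matrix $A$. Take the single table $(X,X)$ with the inner product as its core, and let every list consist of the $r$ unit vectors. A solution is then a partition into $r$ clusters, and its cost is twice the number of disagreements with the graph.

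We write $\opt$ for the infimum of the cost. We assume that $d\ge2$, that $0<\eps\le1/2$, that every table has an entry, and that every index occurs in an entry.

In a \emph{real instance of complexity $D$}, the field is $\R$, the values $A_e$ are rational, and each list is a closed set defined by a first-order formula with rational coefficients. The formula has at most $D$ variables and at most $D$ polynomial inequalities, each of degree at most $D$. In such an instance the cores may also be unknown. They then range over a nonempty set defined by a formula of the same kind, and are part of the solution. Solutions are output as real algebraic numbers.

\begin{theorem}\label{thm:real}
Fix a rational $p\ge0$. There is a deterministic algorithm that takes a real instance $J$ of \CMF of complexity $D$, and $\eps,\eta\in(0,1/2]$, and finds a solution of cost at most $\max\{(1+\eps)\opt,\eta\}$. It runs in time
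\[
\Lambda\cdot\bigl(|J|+\log\tfrac1\eta\bigr)^{(mdr/\eps)^{\OO(d)}},
\]
where $|J|$ is the bit length of $J$ and $\Lambda$ is a computable function of $m,d,r,D,\eps$.
\end{theorem}

For $p=0$ costs are integers, so $\eta=1/2$ gives a $(1+\eps)$-approximation. For $p>0$ the term $\eta$ cannot be omitted, because the infimum may be zero without being attained~\cite{dSL}.

When there are finitely many labels, the running time becomes linear. Here tables are stored as arrays and field operations have unit cost.

\begin{theorem}\label{thm:finite}
Let $p=0$, let the cores be given, and let the union of all lists consist of $k\ge2$ labels. There is a randomized algorithm for \CMF that runs in time
\[
(md)^{\OO(1)}k\cdot N+k^{(mdr/\eps)^{\OO(d)}}\cdot n
\]
and finds a $(1+\eps)$-approximate solution with probability at least $2/3$.
\end{theorem}

\subsection{Applications of the main theorems}

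Multilinearity and the exclusion of repeated indices are only a normal form.

\begin{lemma}\label{lem:lift}
Let $A$ be an array indexed by a product $Y_1\times\dots\times Y_d$ of sorts, and let $K_x\subseteq\F^r$ for every index $x$. Consider the task of choosing $v_x\in K_x$ to minimize $\sum\phi(Q(v_{x_1},\dots,v_{x_d})-A_{x_1\dots x_d})$, where the sum is over all tuples, or over all tuples of distinct indices. This is an instance of \CMF with at most $d^d$ tables. Its labels have dimension
\begin{itemize}
\item[$(i)$] $\binom{r+\Delta}{\Delta}$, if $Q$ is a polynomial of degree at most $\Delta$;
\item[$(ii)$] $k$, if $Q$ is an arbitrary function and $|\bigcup_xK_x|=k$.
\end{itemize}
\end{lemma}

\begin{proof}
Group the tuples by their pattern of equal coordinates. Each group is a table, whose model is obtained from $Q$ by identifying arguments. In case $(i)$, replace $v_x$ by the vector of its monomials of degree at most $\Delta$. Over $\R$ this maps closed semialgebraic sets to closed semialgebraic sets. In case $(ii)$, replace the $k$ values by the $k$ unit vectors. In both cases the model of every table becomes multilinear.
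\end{proof}

\paragraph{Binary tensors.}
A tensor $B$ of order $d$ has rank at most $r$ if
\[
B_{x_1\dots x_d}=\sum_{i=1}^rU^{(1)}_{x_1i}\cdots U^{(d)}_{x_di}.
\]
In the symmetric version we require $U^{(1)}=\dots=U^{(d)}$. For binary factors the sum may be taken over GF(2) or over the Boolean semiring. There are $2^r$ possible rows, so the two parts of Lemma~\ref{lem:lift} give the following.

\begin{corollary}
Fix $d$, and let $A$ be a binary tensor of order $d$ with $N$ entries and side lengths at most $n$. With probability $2/3$, a $(1+\eps)$-approximately closest tensor of rank at most $r$, or of symmetric rank at most $r$, can be found in time
\begin{itemize}
\item[$(i)$] $\OO(2^rN)+2^{\poly(r/\eps)}n$ over {\rm GF(2)};
\item[$(ii)$] $\OO(2^rN)+2^{\poly(2^r/\eps)}n$ over the Boolean semiring.
\end{itemize}
\end{corollary}

Under the Exponential Time Hypothesis (ETH), the double exponential in $(ii)$ is necessary even for matrices~\cite{CIK}.

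\paragraph{Real models.}
Theorem~\ref{thm:real} and Lemma~\ref{lem:lift} give the following.

\begin{corollary}
For fixed $d$, $r$ and rational $p\ge0$, there is a PTAS, in the sense of Theorem~\ref{thm:real}, for entrywise $\ell_p$ approximation by each of these models:
\begin{itemize}
\item[$(i)$] tensors of order $d$ and rank, symmetric rank or Tucker rank at most $r$, with or without nonnegativity constraints;
\item[$(ii)$] matrices $UU^\intercal$ with $U\in\R^{n\times r}$ or $U\in\R_{\ge0}^{n\times r}$, where the diagonal is counted or, as in factor analysis, ignored;
\item[$(iii)$] matrices of squared distances $\|v_x-v_y\|^2$ between points of $\R^r$.
\end{itemize}
\end{corollary}

Under ETH, nonnegative rank at most $r$ cannot be recognized in time $N^{o(r)}$~\cite{AGKM}. Hence the exponent in Theorem~\ref{thm:real} must grow with $r$.

\subsection{Graph clustering and variants}

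Let $H$ be a graph on $k$ vertices, with loops allowed.

\defproblem{\textsc{$H$-Blow-up Editing}}{A graph on a set $X$ of $n$ vertices.}{Find $u\colon X\to V(H)$ minimizing the number of pairs $x\neq y$ whose adjacency differs from the adjacency of $u_x$ and $u_y$ in $H$.}

\begin{corollary}
For every $H$, \textsc{$H$-Blow-up Editing} has a randomized $(1+\eps)$-approximation in time $\OO(kn^2)+2^{\poly(k/\eps)}n$. For fixed $d$, the same holds for directed or edge-colored $d$-uniform hypergraphs, with $n^d$ in place of $n^2$. Each vertex may have its own list of allowed images.
\end{corollary}

If $H$ consists of $k$ isolated loops, this is correlation clustering with $k$ clusters. If $H$ is the intersection graph of the subsets of an $r$-element set, it is overlapping correlation clustering~\cite{BGU}, that is, editing to a union of $r$ cliques. Trying all $H$ gives a linear time scheme for blockmodeling with $k$ blocks. With unit vectors as labels and an unknown real core, Theorem~\ref{thm:real} gives a PTAS for $\ell_p$ co-clustering of matrices and tensors.

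\textsc{Binary Constrained Clustering}~\cite{FGLPS} is also a special case. The list of a coordinate is its relation, the list of an input vector consists of the unit vectors, and the core is the inner product.

The tables have to be complete. If arbitrary entries could be missing, then deciding whether $\opt=0$ for three isolated loops would include graph $3$-coloring.

\subsection{Previous work}

\paragraph{Independent factors.}
For binary matrices, Fomin et al.~\cite{FGLPS} obtained a scheme with running time $(1/\eps)^{2^{\OO(r)}\eps^{-2}\log(1/\eps)}N$. Ban et al.~\cite{Ban} independently obtained an almost linear one. For unconstrained real matrices, a PTAS was given for $0<p<2$ in~\cite{Ban}, for $p=0$ by Cohen-Addad et al.~\cite{CA}, and for even $p>2$ by Anderson, Bakshi and Hopkins~\cite{ABH}. Song, Woodruff and Zhong~\cite{SWZ} achieved relative error for unconstrained tensor rank in the Frobenius norm. Anagnostopoulos, Dasgupta and Kumar~\cite{ADK} gave a constant factor approximation for co-clustering.

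\paragraph{Shared factors.}
Giotis and Guruswami~\cite{GG} gave a PTAS for correlation clustering with $k$ clusters. Karpinski and Schudy~\cite{KS} gave linear time schemes for this problem, for its hierarchical version, and for dense fragile constraint satisfaction problems. Their conditions require every change of a label to be expensive in proportion to the size of its class. General templates do not have this property. For symmetric Boolean factorization with sparse rows, Chen et al.~\cite{CSTZ} obtained additive error $\eps n^2$. See~\cite{CFLL} for recent work on other complete instances of constraint satisfaction.

Cohen-Addad et al.~\cite{CA} asked for extensions of their result to other factorization problems and to distances in fixed dimension. Euclidean distances with $p=0$ were studied by Bentert et al.~\cite{Bentert}. A PTAS for that case was obtained very recently in~\cite{EMVD}, which also reports an independent one by Fan.

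To our knowledge, no PTAS was known for symmetric Boolean factorization, for $H$-blow-up editing with general $H$, or for symmetric tensors in general $\ell_p$. We do not optimize exponents, and the specialized algorithms above can have a better dependence on $\eps$.

\subsection{Our approach}

\paragraph{Prices and small steps.}
Suppose that we know an optimal solution $u$ and let every index take its best label against $u$. With shared factors this can be disastrous. Consider approximating a graph by one clique. Let the graph consist of a small clique and many further vertices, each adjacent to half of the clique and to nothing else. Each of these vertices is indifferent to joining the clique. If all of them join, the cost becomes quadratic in $n$.

We therefore charge each label $a$ a price, namely its sensitivity with respect to $u$. In the example, the price of joining is inversely proportional to the size of the clique. The total price of $u$ is a constant, so we can add prices to the objective at a loss of $\eps\,\opt$. The prices give numbers $\rho_x(a)$, with $\sum_x\rho_x(u_x)$ constant, such that for every entry $e$ and all labels,
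\[
\cost_e(a)\lesssim\cost_e(u)+\opt\cdot\prod_{x\in e}\rho_x(a_x).
\]
Hence all interactions between simultaneous priced responses add up to $\OO(\opt)$. If only a $1/t$ fraction of each index moves, they add up to $\OO(\opt/t^2)$. After $t$ such steps $u$ has been replaced entirely, at a loss of $\OO(\opt/t)$.

\paragraph{Sampling and the two algorithms.}
Each step can be computed from a constant number of fibers of the data. For Theorem~\ref{thm:real} we enumerate these fibers and treat their labels as real unknowns. For Theorem~\ref{thm:finite} we first compute a coarse block approximation of the data. A fiber that we need is either close to this approximation, which can then replace it, or contains enough of its errors to be found by sampling an error.

\paragraph{Origins of the ideas.}
Sensitivities are due to Langberg and Schulman~\cite{LS}, and are normally used as sampling probabilities. Replacing an optimal solution gradually is the method of the additive schemes in~\cite{GGR,MS}; our fractional version is in the style of continuous greedy~\cite{CCPV}. The product bound plays the role of core-density in~\cite{FKKV}. A different passage from additive to relative error, by bounding moments around a warm start, appears in~\cite{ABH}. The truncation in Section~\ref{sec:sampling} follows work on active regression~\cite{MMWY}, and treating a sketch as unknowns comes from~\cite{RSW}.

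\medskip
Sections~\ref{sec:prelim} and~\ref{sec:notation} contain tools and notation. Sections~\ref{sec:prices}--\ref{sec:sampling} prove the three lemmas on which both theorems rest. Theorem~\ref{thm:real} is proved in Section~\ref{sec:ptas}, and Theorem~\ref{thm:finite} in Sections~\ref{sec:coarse} and~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Constants in $\OO(\cdot)$ may depend on $p$. We call a quantity \emph{bounded} if it is at most $(mdr/\eps)^{\OO(d)}$. There are at most $md$ sorts. Put $q=\max\{p-1,0\}$. The loss is multiplicative, and for $0<\delta\le1$ there is $C_\delta=\OO(\delta^{-q})$ such that
\begin{align}
\phi(z_1+\dots+z_j)&\le j^q\,(\phi(z_1)+\dots+\phi(z_j)),\label{eq:tri}\\
|\phi(y+z)-\phi(y)|&\le\delta\phi(y)+C_\delta\phi(z).\label{eq:young}
\end{align}
For $p\le1$ both follow from subadditivity. For $p>1$ they follow from convexity, the mean value theorem and Young's inequality.

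The \emph{sensitivity} of $v_i$ in a finite family of vectors of $\F^r$ is $\sup_\ell\phi(\ell(v_i))/\sum_j\phi(\ell(v_j))$, where $\ell$ ranges over linear functionals and $0/0=0$. The next bound is standard.

\begin{proposition}\label{prop:sens}
The sensitivities of a finite family in $\F^r$ sum to at most $r^{q+1}$.
\end{proposition}

\begin{proof}
The vectors $(\ell(v_i))_i$ form a space $W$ of dimension at most $r$, and we may assume $W\ne0$. For $p=0$, let $I$ be a smallest support of a nonzero vector of $W$. The sensitivities in $I$ sum to at most $1$. Deleting $I$ lowers the dimension and decreases no other sensitivity, so induction applies.

For $p>0$, among the vectors of $W$ with $\sum_i\phi(w_i)=1$ choose a basis $w^1,w^2,\dots$ of largest absolute determinant. By Cramer's rule, every such vector has coefficients in $[-1,1]$ in this basis. By~\eqref{eq:tri}, the $i$th sensitivity is at most $r^q\sum_j\phi(w_i^j)$. Now sum over $i$.
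\end{proof}

\paragraph{Probability.}
The \emph{pseudo-dimension} of a class $\mathcal F$ of real functions is the largest $j$ for which there are points $\omega_i$ and thresholds $\theta_i$, $i\le j$, such that the conditions $F(\omega_i)>\theta_i$ take all $2^j$ truth patterns as $F$ ranges over $\mathcal F$. The \emph{deviation} of $\mathcal F$ on a sample $\omega_1,\dots,\omega_s$ is $\sup_{F\in\mathcal F}|\frac1s\sum_iF(\omega_i)-\E F|$.

\begin{proposition}[{\cite[Sections 2.6 and 2.14]{vdVW}}]\label{prop:vc}
If a class of functions from a finite probability space to $[-1,1]$ has pseudo-dimension at most $j\ge1$, then its expected deviation on $s$ independent samples is $\OO(\sqrt{j/s})$.
\end{proposition}

\paragraph{Real algebraic geometry.}
We use effective quantifier elimination over $\R$ and the following facts.

\begin{proposition}[\cite{BPR}]\label{prop:cells}
A family of $j$ real polynomials of degree at most $\Delta$ in $v$ variables has $(\OO(j\Delta))^v$ sign patterns. For rational coefficients of bit length $b$, one can list all realizable patterns, each with an algebraic point realizing it, in time $(2j\Delta)^{\OO(v)}\poly(b)$.
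\end{proposition}

\begin{proposition}[{Definable choice~\cite[Chapter 6]{vdD}}]\label{prop:choice}
From a first-order formula defining a family of nonempty sets $K(\theta)\subseteq\R^r$, one can construct a first-order formula defining a function $\theta\mapsto b(\theta)\in K(\theta)$.
\end{proposition}

\section{Notation related to \CMF}\label{sec:notation}

A \emph{fiber} $f$ consists of a table, one \emph{free} position, and distinct indices of the correct sorts in the other positions. The sort of the free position is the \emph{sort of $f$}. An index $x$ \emph{fits} $f$, written $x\sim f$, if it has this sort and does not occur in $f$. Then $A(x,f)$ is the value of the entry obtained by inserting $x$. Since tables are nonempty, every fiber is fitted by some index.

A \emph{probe} $\omega$ is a fiber together with a label $a_y$ for each of its indices $y$. Substituting these labels into the core gives a linear functional $\ell_\omega$ on $\F^r$. For $x\sim\omega$ put
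\[
c_x(\omega,a)=\phi(\ell_\omega(a)-A(x,\omega)).
\]

A \emph{fractional solution} $\pi$ assigns to every $x$ a finitely supported distribution $\pi_x$ on $L_x$. We identify a solution with its family of point masses. Every function of labels extends to fractional solutions by taking its expectation over independent labels. This applies in particular to $\cost$, and to the contribution $\cost_e$ of an entry $e$. Put
\[
\mu_\pi(\omega)=\prod_{y\in\omega}\pi_y(a_y),\qquad g^\pi_x(a)=\sum_{\omega:\,x\sim\omega}\mu_\pi(\omega)\,c_x(\omega,a).
\]
Thus $g_x^\pi(a)$ is the expected cost of the entries containing $x$ when $x$ gets label $a$ and the other indices follow $\pi$.

In Sections~\ref{sec:prices}--\ref{sec:sampling} we fix the cores, a solution $u$, and a number $V>0$ with $\cost(u)\le V$. For $z\in\F^r$ let
\[
\nu_x(z)=\sum_{\omega:\,x\sim\omega}\mu_u(\omega)\,\phi(\ell_\omega(z)).
\]
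Let $\nu_Y(z)$ be the same sum over all probes of sort $Y$. Then $\nu_x\le\nu_Y$ for $x\in Y$. By~\eqref{eq:tri},
\begin{equation}\label{eq:nu}
\nu_x(a-u_x)\le2^q\bigl(g^u_x(a)+g^u_x(u_x)\bigr).
\end{equation}

\section{Pricing the labels}\label{sec:prices}

\begin{definition}[Price system]
A \emph{price system} consists of a set $Z_0\subseteq X$ of \emph{pinned} indices and, for each sort $Y$, a linearly independent set $B_Y\subseteq\{u_y:y\in Y\}$ with positive weights $(w_v)_{v\in B_Y}$.

For $x\in Z_0$, the only \emph{admissible} label is $u_x$, and its price is $\tau_x(u_x)=1$. For $x\in Y\setminus Z_0$, the admissible labels are the vectors $a=\sum_{v\in B_Y}\alpha_vv$ that lie in $L_x$, and
\[
\tau_x(a)=\frac1n+\sum_{v\in B_Y}w_v\,\phi(\alpha_v).
\]
A probe, solution or fractional solution is admissible if all its labels are. The price of an admissible probe is $\tau(\omega)=\prod_{y\in\omega}\tau_y(a_y)>0$.
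\end{definition}

Put $S=7md^2r^{2q+2}$.

\begin{lemma}[Pricing Lemma]\label{lem:price}
There is a price system such that
\begin{itemize}
\item[$(i)$] $u$ is admissible and $\sum_x\tau_x(u_x)\le S$; in particular, $|Z_0|\le S$;
\item[$(ii)$] $\phi(\ell_\omega(z))\le\tau(\omega)\,\nu_x(z)$ for every admissible probe $\omega$, every $x\sim\omega$ and every $z\in\F^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a sort $Y$. For $a\in\F^r$, let $\sigma(a)$ be the least nonnegative number such that
\begin{equation}\label{eq:sigma}
\phi(\ell(a))\le\sigma(a)\sum_{y\in Y\setminus I}\phi(\ell(u_y))
\end{equation}
for all linear functionals $\ell$ and all sets $I$ of at most $d-1$ indices. If there is no such number, let $\sigma(a)=\infty$. We first show that
\begin{equation}\label{eq:total}
\sum_{y\in Y}\min\{1,\sigma(u_y)\}\le6d\,r^{q+1}.
\end{equation}
Form $Y'$ by keeping each index of $Y$ independently with probability $1/d$. Let $0<\sigma'<\min\{1,\sigma(u_y)\}$, and choose $\ell$ and $I$ for which~\eqref{eq:sigma} fails with $a=u_y$ and coefficient $\sigma'$. With probability at least $\frac1d(1-\frac1d)^{d-1}\ge\frac1{3d}$, we have $y\in Y'$ and $Y'\cap I\subseteq\{y\}$. In that case the sensitivity of $u_y$ in the family indexed by $Y'$ is at least $\sigma'/(1+\sigma')\ge\sigma'/2$. Taking expectations in Proposition~\ref{prop:sens} gives~\eqref{eq:total}.

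Pin the indices $y\in Y$ with $\sigma(u_y)>1$. From the labels $u_y$ of the other indices, choose a basis $B_Y$ of their span that maximizes $\phi(\det B_Y)/\prod_{v\in B_Y}\sigma(v)$. Here the determinant is taken in fixed coordinates on the span, and $\sigma(v)>0$ because $v\neq0$. Put $w_v=r^q\sigma(v)$.

Let $y$ be unpinned and $u_y=\sum_v\alpha_vv$. If $\alpha_v\ne0$, then replacing $v$ by $u_y$ gives another basis, so $\phi(\alpha_v)\sigma(v)\le\sigma(u_y)$ by maximality. Hence $\tau_y(u_y)\le\frac1n+r^{q+1}\sigma(u_y)$. Summing over all sorts with~\eqref{eq:total} proves $(i)$.

For $(ii)$, note that by~\eqref{eq:tri} every admissible label $a=\sum_v\alpha_vv$ of an unpinned index $y$ satisfies $\sigma(a)\le r^q\sum_v\phi(\alpha_v)\sigma(v)\le\tau_y(a)$. The value $\ell_\omega(z)$ is linear in each label of $\omega$. Apply~\eqref{eq:sigma} to the unpinned positions of $\omega$ one after another. Each application replaces the label $a_y$ by a sum over labels $u_{y'}$, at the cost of a factor $\tau_y(a_y)$. In each application, let $I$ consist of $x$, the pinned indices of $\omega$, and the indices $y'$ introduced earlier. Then $|I|\le d-1$.

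In the end we obtain $\tau(\omega)$ times a sum of terms $\phi(\ell_{\omega'}(z))$. The probes $\omega'$ are pairwise different, are labeled by $u$, and are fitted by $x$. This sum is at most $\nu_x(z)$.
\end{proof}

We fix this price system from now on. For admissible labels define
\[
\rho_x(a)=\tau_x(a)+\tau_x(u_x)+\frac{g_x^u(a)+g_x^u(u_x)}{V},\qquad\rho(\pi)=\sum_x\rho_x(\pi_x).
\]
Since $\sum_xg_x^u(u_x)\le dV$, we have $\rho(u)\le2S+2d\le4S$.

\begin{lemma}[Product bound]\label{lem:product}
Let $C=d(2d+2)^q$. For every admissible fractional solution $\pi$ and every entry $e$,
\[
\cost_e(\pi)\le C\Bigl(\cost_e(u)+V\prod_{x\in e}\rho_x(\pi_x)\Bigr).
\]
\end{lemma}

\begin{proof}
By independence it suffices to treat an admissible solution $a$. Let $e=(x_1,\dots,x_j)$. Let $\omega_i$ be the probe obtained from $e$ by freeing position $i$, with labels from $a$ before this position and from $u$ after it. By multilinearity,
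\[
G_e(a)-A_e=(G_e(u)-A_e)+\sum_{i=1}^j\ell_{\omega_i}(a_{x_i}-u_{x_i}).
\]
We have $\tau(\omega_i)\le\prod_{x\in e,\,x\ne x_i}\rho_x(a_x)$. By Lemma~\ref{lem:price}$(ii)$ and~\eqref{eq:nu}, the loss of each term of the sum is at most $2^qV\prod_{x\in e}\rho_x(a_x)$. Now apply~\eqref{eq:tri}.
\end{proof}

\section{Moving in small steps}\label{sec:descent}

Put $\gamma=\eps/(8S)$ and $\Gamma=2/\gamma$, so that $\gamma\rho(u)\le\eps/2$. For admissible $\pi$ define
\[
\Phi(\pi)=\cost(\pi)+\gamma V\rho(\pi),\qquad h_x^\pi(a)=g_x^\pi(a)+\gamma g_x^u(a)+\gamma V\tau_x(a),
\]
and let $h^\pi(b)=\sum_xh_x^\pi(b_x)$. Up to a constant, $h^\pi$ is the gradient of $\Phi$ at $\pi$.

\begin{definition}[Tame solutions and responses]
An admissible fractional solution $\pi$ is \emph{tame} if $\Phi(\pi)\le2V$. A \emph{response} to $\pi$ is an admissible solution $b$ with $h^\pi(b)\le h^\pi(u)+\eps V/4$.
\end{definition}

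If $\pi$ is tame, then $\rho(\pi)\le\Gamma$. Also $\rho(u)\le\Gamma$. For each pair $x\in e$, apply Lemma~\ref{lem:product} with $\pi_x$ replaced by $u_x$. Summing gives $\sum_xg_x^\pi(u_x)\le Cd(1+m\Gamma^d)V$. The other terms of $h^\pi(u)$ sum to $\gamma V\rho(u)/2\le V$. So every tame $\pi$ satisfies
\begin{equation}\label{eq:K1}
h^\pi(u)\le K_1V,\qquad\text{where }K_1=Cd(1+m\Gamma^d)+1\text{ is bounded.}
\end{equation}

\begin{lemma}[Descent Lemma]\label{lem:descent}
There is a bounded integer $t$, depending only on $m,d,r,\eps$, with the following property. Let $i\le t$ and $\pi^0=u$. For $j=1,\dots,i$, let $b^j$ be a response to $\pi^{j-1}$ and let $\pi^j=\pi^{j-1}+(b^j-u)/t$. Then $\Phi(\pi^i)\le(1+\eps)V$, so $\pi^i$ is tame. In particular, for $i=t$,
\[
\cost\bigl(\tfrac1t(b^1+\dots+b^t)\bigr)\le(1+\eps)V.
\]
All sums here are sums of point masses.
\end{lemma}

\begin{proof}
Each $\pi^j=(1-\frac jt)u+\frac1t(b^1+\dots+b^j)$ is an admissible fractional solution, and $\Phi(u)\le(1+\eps/2)V$. By induction, it suffices to show that one step from a tame $\pi$ with a response $b$ increases $\Phi$ by at most $\eps V/(2t)$.

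By the definitions and~\eqref{eq:K1},
\[
\gamma V\rho(b)\le h^\pi(b)+\gamma V\rho(u)/2\le(K_1+1)V.
\]
Hence $\rho(b)+\rho(u)\le K_2$, where $K_2=(K_1+2)/\gamma$. We will take $t\ge K_2$.

The function $\cost_e$ is linear in each of the distributions $\pi_x$, $x\in e$. Therefore
\[
\cost_e\bigl(\pi+(b-u)/t\bigr)=\sum_{I\subseteq e}t^{-|I|}\,T_{e,I},
\]
where $T_{e,I}$ is the value of $\cost_e$ with the signed measures $b_x-u_x$ for $x\in I$ and with $\pi_x$ elsewhere. The terms with $I=\emptyset$ sum to $\cost(\pi)$. The terms with $|I|=1$, together with the change in $\gamma V\rho$, sum to
\[
\bigl(h^\pi(b)-h^\pi(u)\bigr)/t\le\eps V/(4t).
\]
For the remaining terms, expand $T_{e,I}$ into $2^{|I|}$ costs and apply Lemma~\ref{lem:product} to each:
\[
|T_{e,I}|\le C\Bigl(2^d\cost_e(u)+V\prod_{x\in I}\bigl(\rho_x(b_x)+\rho_x(u_x)\bigr)\prod_{x\in e\setminus I}\rho_x(\pi_x)\Bigr).
\]
For a fixed table and a fixed set of positions $I$, the products sum over all entries to at most $K_2^{|I|}\Gamma^d$. Since $K_2/t\le1$, the terms with $|I|\ge2$ contribute at most $K_3V/t^2$, where $K_3=C(4^d+m2^dK_2^2\Gamma^d)$. The integer $t=\lceil4K_3/\eps\rceil$ is bounded, is at least $K_2$, and makes this contribution at most $\eps V/(4t)$.
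\end{proof}

\section{Sampling the responses}\label{sec:sampling}

We now show that some response has a short description.

\begin{definition}[Rule]
A \emph{rule} specifies, for each sort $Y$, a linearly independent set $B_Y\subseteq\F^r$ with positive weights $(\lambda_v)_{v\in B_Y}$. It also has $s$ \emph{tests}. Test $j$ consists of a sort $Y_j$, a linear functional $\ell_j$, a data vector $\beta_j\in\F^{Y_j}$ and a weight $\lambda_j>0$.

For $x\in Y$, the \emph{score} of a label $a=\sum_{v\in B_Y}\alpha_vv\in L_x$ is
\[
\sum_{j:\,Y_j=Y}\lambda_j\,\phi(\ell_j(a)-\beta_j(x))+\sum_{v\in B_Y}\lambda_v\,\phi(\alpha_v).
\]
A solution \emph{obeys} the rule at $x$ if its label minimizes the score over $L_x\cap\operatorname{span}B_Y$.
\end{definition}

Let $\pi$ be tame and put $\mu=\mu_\pi+\gamma\mu_u$. Then
\begin{equation}\label{eq:h}
h^\pi_x(a)=\sum_{\omega:\,x\sim\omega}\mu(\omega)\,c_x(\omega,a)+\gamma V\tau_x(a).
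\end{equation}
Let $M=\sum_\omega\mu(\omega)\tau(\omega)$. Since $\rho(\pi),\rho(u)\le\Gamma$, we have $M\le2md\,\Gamma^d$. Define the probability distribution $P(\omega)=\mu(\omega)\tau(\omega)/M$ on the finite support of $\mu$.

The \emph{sampled rule} is obtained from $s$ independent probes $\omega_1,\dots,\omega_s$ with distribution $P$. Test $j$ has the sort and the functional of $\omega_j$, and weight $\lambda_j=M/(s\tau(\omega_j))$. Its data are $\beta_j(x)=A(x,\omega_j)$ for $x\sim\omega_j$, and are arbitrary on the indices of $\omega_j$. The sets $B_Y$ are those of the price system, and $\lambda_v=\gamma Vw_v$. The \emph{exceptional set} $Z$ consists of $Z_0$ and all indices of the sampled probes.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
There is a bounded integer $s$, depending only on $m,d,r,\eps$, such that for every tame $\pi$ the following holds with probability at least $1/2$. Every solution $b$ that agrees with $u$ on $Z$ and obeys the sampled rule outside $Z$ is admissible and satisfies
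\[
h^\pi(b)\le\Bigl(1+\frac{\eps}{16K_1}\Bigr)h^\pi(u).
\]
This remains true if the values $A(x,f)$ are replaced by arbitrary values $A'(x,f)$, both in~\eqref{eq:h} and in the rule, while $\mu$ and $\tau$ are kept.
\end{lemma}

By~\eqref{eq:K1}, for the original values such a $b$ is a response to $\pi$. For the proof we need a bound on pseudo-dimension. Let $\clip$ denote truncation of a real number to $[-1,1]$.

\begin{lemma}\label{lem:pdim}
Fix a linear functional $\ell_\omega$, an element $y_\omega\in\F$ and a real $\kappa_\omega\ge0$ for every $\omega$. The functions
\[
\omega\mapsto\clip\Bigl(\kappa_\omega\,\frac{\phi(\ell_\omega(z)+y_\omega)-\phi(y_\omega)}{\zeta}\Bigr),\qquad z\in\F^r,\ \zeta>0,
\]
form a class of pseudo-dimension $\OO(r^2)$.
\end{lemma}

\begin{proof}
Suppose that $j$ points with thresholds $\theta_i$ realize all patterns. Then $\theta_i\in[-1,1)$ and $\kappa_i>0$, and the $i$th condition reads
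\[
\phi(\ell_i(z)+y_i)>\phi(y_i)+\theta_i\zeta/\kappa_i.
\]
Denote the right side by $\chi_i$. If $p=p_1/p_2>0$, the condition is determined by the signs of $\chi_i$ and $(\ell_i(z)+y_i)^{2p_1}-\chi_i^{2p_2}$. By Proposition~\ref{prop:cells} there are $(\OO(j))^{r+1}$ patterns.

If $p=0$, the affine functions $\ell_i(z)+y_i$ have at most $(j+1)^r$ zero patterns. Indeed, a pattern is determined by the common zero set of the vanishing functions, and at most $r$ of them define this set. For each zero pattern, varying $\zeta$ gives at most $2j+1$ outcomes.

In both cases $2^j\le(\OO(j))^{r+1}$, so $j=\OO(r^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
The proof uses no property of the values $A(x,f)$, which gives the last assertion. Write $h=h^\pi$ and $\delta=\eps/(200K_1)$. By Proposition~\ref{prop:vc}, every subclass of a class from Lemma~\ref{lem:pdim} has expected deviation at most $\xi$, where $\xi=\OO(r/\sqrt s)$.

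For $x\notin Z_0$ define
\[
\tilde h_x(a)=\sum_{j:\,x\sim\omega_j}\lambda_j\,c_x(\omega_j,a)+\gamma V\tau_x(a).
\]
Then $\E\,\tilde h_x(a)=h_x(a)$. If $x\notin Z$, then $x$ fits all sampled probes of its sort, so $\tilde h_x$ is the score plus a constant. Hence $b_x$ is admissible and
\begin{equation}\label{eq:obey}
\tilde h_x(b_x)\le\tilde h_x(u_x)\qquad\text{for }x\notin Z.
\end{equation}

\emph{Step 1: labels do not move far.}
Let $\mathcal E$ be the event that for all sorts $Y$ and all $z$,
\[
\sum_{j:\,Y_j=Y}\lambda_j\,\phi(\ell_j(z))\ge\frac\gamma2\,\nu_Y(z).
\]
For $\nu_Y(z)>0$, consider the function equal to $\phi(\ell_\omega(z))/(\tau(\omega)\nu_Y(z))$ on probes of sort $Y$ and to zero elsewhere. It takes values in $[0,1]$ by Lemma~\ref{lem:price}$(ii)$, so it has the form in Lemma~\ref{lem:pdim} with $y_\omega=0$. Its mean is at least $\gamma/M$, because $\mu\ge\gamma\mu_u$. Its sample mean is the left side above divided by $M\nu_Y(z)$. So $\mathcal E$ fails only if, for some sort, the deviation of these functions exceeds $\gamma/(2M)$. By Markov's inequality this has probability at most $2mdM\xi/\gamma$.

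On $\mathcal E$, inequalities~\eqref{eq:tri} and~\eqref{eq:obey} give, for $x\in Y\setminus Z$,
\begin{equation}\label{eq:move}
\frac\gamma2\,\nu_Y(b_x-u_x)\le2^q\bigl(\tilde h_x(b_x)+\tilde h_x(u_x)\bigr)\le2^{q+1}\tilde h_x(u_x).
\end{equation}

\emph{Step 2: differences of costs are estimated well.}
Fix $x\in Y\setminus Z_0$. If $x\sim\omega$ and $\nu_Y(z)>0$, put
\[
F_{x,z}(\omega)=\clip\Bigl(\frac{c_x(\omega,u_x+z)-c_x(\omega,u_x)}{C_\delta\,\tau(\omega)\,\nu_Y(z)}\Bigr),
\]
and otherwise put $F_{x,z}(\omega)=0$. Let $\xi_x$ be the deviation of the class $\{F_{x,z}:z\in\F^r\}$. By Lemma~\ref{lem:pdim}, $\E\,\xi_x\le\xi$. By~\eqref{eq:young} and Lemma~\ref{lem:price}$(ii)$, for $x\sim\omega$ we have
\[
\bigl|c_x(\omega,u_x+z)-c_x(\omega,u_x)-C_\delta\,\tau(\omega)\,\nu_Y(z)F_{x,z}(\omega)\bigr|\le\delta\,c_x(\omega,u_x).
\]
Take $z=b_x-u_x$, and sum this inequality once with the weights $\mu(\omega)$ and once with the weights $\lambda_j$. The prices cancel in the comparison, and we get
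\[
h_x(b_x)-h_x(u_x)\le\tilde h_x(b_x)-\tilde h_x(u_x)+\delta h_x(u_x)+\delta\tilde h_x(u_x)+C_\delta M\nu_Y(z)\,\xi_x.
\]
Let $K_4=2^{q+2}C_\delta M/\gamma$, which is bounded. On $\mathcal E$, by~\eqref{eq:obey} and~\eqref{eq:move}, every $x\notin Z$ satisfies
\begin{equation}\label{eq:regret}
h_x(b_x)-h_x(u_x)\le\delta h_x(u_x)+(\delta+K_4\xi_x)\,\tilde h_x(u_x).
\end{equation}

\emph{Step 3: summing over the indices.}
The variable $\tilde h_x(u_x)$ is a nonnegative constant plus $s$ nonnegative terms, the $j$th of which depends only on $\omega_j$. Replacing $\omega_j$ by an independent copy changes $\xi_x$ by at most $2/s$ and makes it independent of that term. Therefore
\[
\E\bigl[\xi_x\tilde h_x(u_x)\bigr]\le(\xi+2/s)\,h_x(u_x).
\]
Using $M\le2md\,\Gamma^d$, choose a bounded $s$ such that $K_4(\xi+2/s)\le\delta$ and $\Pr(\mathcal E)\ge3/4$.

The right sides of~\eqref{eq:regret} are nonnegative and do not depend on $b$. Their sum over all $x\notin Z_0$ has expectation at most $3\delta h(u)$. With probability at least $3/4$, this sum is at most $12\delta h(u)\le\eps h(u)/(16K_1)$. Since $b=u$ on $Z$, this event and $\mathcal E$ together imply the lemma.
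\end{proof}

From now on $t$ and $s$ are the integers from Lemmas~\ref{lem:descent} and~\ref{lem:sampling}. The union of the exceptional sets of $t$ sampled rules has size at most $n_0=\lceil S\rceil+tsd$, which is bounded.

\section{Deterministic PTAS: Proof of Theorem~\ref{thm:real}}\label{sec:ptas}

In this section $\Lambda$ denotes a computable function of $m,d,r,D,\eps$ that may change from line to line. We may assume that $\eps$ and $\eta$ are powers of two. Given a rational $V>0$, we describe a procedure that either fails or returns a solution of cost at most $(1+2\eps)V$. It does not fail if some solution has cost at most $V$.

\paragraph{Algorithm.}
Enumerate a set $Z$ of at most $n_0$ indices and, for each of $t$ rules, the sizes of the sets $B_Y$ and $s$ fibers. A fiber $f$ supplies the sort and the data vector $A(\cdot,f)$ of a test, with zeros on the indices of $f$. There are at most $dN$ fibers.

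Let $\theta$ be a vector of real unknowns that contains the cores, the basis vectors, functionals and weights of all rules, and labels $b^i_x$ for $x\in Z$ and $i\le t$. It has a bounded number of coordinates. Call $\theta$ \emph{valid} if its cores are allowed and its labels belong to their lists.

For $x\notin Z$, use Proposition~\ref{prop:choice} to define $b_x^i(\theta)$ as a label that obeys rule $i$ at $x$. If the parameters do not form a rule, or no label obeys it, choose from $L_x$ instead. Thus $b_x^i(\theta)\in L_x$ always, and it depends only on $x$ and on rule $i$.

For every entry $e=(x_1,\dots,x_j)$, all $i_1,\dots,i_j\le t$, and every integer $l$ with $0\le l\le\lceil2t^dN/\eps\rceil$, consider the statement
\begin{equation}\label{eq:grid}
\text{the cost of $e$ under the labels }b^{i_1}_{x_1}(\theta),\dots,b^{i_j}_{x_j}(\theta)\text{ is at most }l\eps V/N.
\end{equation}
Since $p$ is rational, this is a first-order formula of size $\Lambda$ in $\theta$, the threshold and $\Lambda$ numbers from the input. So is validity. Eliminate quantifiers with these numbers kept as variables, and then substitute them. We obtain $\Lambda N^2$ polynomials in $\theta$, of degree $\Lambda$, whose signs determine all the statements. Their coefficients have at most $\Lambda$ times as many bits as $J$ and $V$.

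List their sign patterns by Proposition~\ref{prop:cells}. A pattern determines each cost in~\eqref{eq:grid} rounded up to a multiple of $\eps V/N$, where a cost above the last threshold is rounded to infinity. Hence it determines the expected rounded cost when every $x$ independently takes $b^i_x(\theta)$ for a uniformly random $i$.

If this expectation is at most $(1+2\eps)V$ for some valid pattern, take its algebraic point $\theta$. Fix $i$ for one index after another by the method of conditional expectations, applied to the rounded costs. Return the cores in $\theta$ and the chosen labels, each computed from its defining formula. The true cost is at most the rounded cost. If no such pattern is found in the whole enumeration, fail.

\paragraph{Correctness.}
Suppose that a solution $u$, with its cores, has cost at most $V$. We construct rules and responses inductively. Given the tame $\pi^{i-1}$, fix a sampled rule for which the conclusion of Lemma~\ref{lem:sampling} holds. Outside its exceptional set the score has a minimizer. For $p=0$ this is because the score takes finitely many values. For $p>0$ it is because the list is closed, and the score is continuous and tends to infinity on $\operatorname{span}B_Y$.

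Let $b^i$ equal $u$ on the exceptional set and follow the choice function elsewhere. It is a response to $\pi^{i-1}$, so $\pi^i$ is tame by Lemma~\ref{lem:descent}.

Let $Z$ be the union of the exceptional sets. The construction corresponds to one of the enumerated choices and a valid $\theta$, and $\cost(\pi^t)\le(1+\eps)V$. Each cost in~\eqref{eq:grid} enters $\cost(\pi^t)$ with coefficient at least $t^{-d}$, so it is at most $2t^dV$ and is not rounded to infinity. Rounding adds at most $\eps V$ in total. Therefore the procedure does not fail.

\paragraph{Finding $V$.}
Run the procedure for $V=\frac\eta2(1+\eps)^j$, $j=0,1,\dots$, until it succeeds. If it succeeds for $j=0$, the cost is at most $\eta$. Otherwise the previous value of $V$ was at most $\opt$, and the cost is at most $(1+2\eps)(1+\eps)\opt\le(1+4\eps)\opt$.

By quantifier elimination and Proposition~\ref{prop:cells}, each list and the set of allowed cores contain a point of norm at most $2^{\Lambda\poly(|J|)}$. So $\opt\le2^{\Lambda\poly(|J|)}$, and there are $\Lambda\poly(|J|+\log\frac1\eta)$ rounds. In each round, the enumeration and Proposition~\ref{prop:cells} take polynomial time with a bounded exponent. Replacing $\eps$ by $\eps/4$ proves Theorem~\ref{thm:real}.\qed

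\section{A coarse approximation of the data}\label{sec:coarse}

In the rest of the paper $p=0$, the union $K$ of the lists has $k$ elements, and $u$ is an optimal solution. We tabulate the cores on $K$ in advance.

A permutation $\psi$ of $X$ that preserves sorts also permutes the entries of each table. Put $\|\psi\|=|\{e:A_e\ne A_{\psi e}\}|$. Then $\|\psi\psi'\|\le\|\psi\|+\|\psi'\|$. For $x,y$ of the same sort, let $\dist(x,y)=\|(x\,y)\|$, where $(x\,y)$ is the transposition. Since $(x\,z)=(x\,y)(y\,z)(x\,y)$ for distinct $x,y,z$, we always have
\begin{equation}\label{eq:dist}
\dist(x,z)\le2\dist(x,y)+\dist(y,z).
\end{equation}

Given a partition of the sorts into \emph{clusters}, a \emph{block} is the set of all entries of one table that have a prescribed cluster in each position.

\begin{lemma}\label{lem:coarse}
In time $(md)^{\OO(1)}kN+(mdk)^{\OO(d)}$ one can compute a partition of the sorts into at most $\kappa=9mdk$ clusters, values $\hat A_e$ that are constant on every block, and the set $R=\{e:A_e\ne\hat A_e\}$. With probability at least $1/4$ we have $|R|\le144d^2\,\opt$.
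\end{lemma}

\begin{proof}
We use adaptive sampling as in~\cite{AgDK}. Start with one center in each sort. Let $\Delta(x)$ be the distance from $x$ to the nearest center of its sort, and let $\Delta(Q)=\sum_{x\in Q}\Delta(x)$. Add $8mdk$ centers one at a time, each drawn with probability proportional to the current $\Delta$, and stop early if $\Delta(X)=0$. Then assign every index to a nearest center. All indices of a sort lie in equally many entries, so the distances to one center can be computed in time $d^{\OO(1)}N$.

\emph{The clustering is good.}
Let $c(x)=g_x^u(u_x)$, so that $c(X)\le d\,\opt$. A \emph{class} is a maximal set of indices with the same sort and the same label in $u$. There are at most $mdk$ classes. Swapping two indices $x,y$ of a class changes no value $G_e(u)$. Hence $\dist(x,y)\le2(c(x)+c(y))$.

Call $x$ in a class $Q$ \emph{typical} if $c(x)\le2c(Q)/|Q|$. At least half of $Q$ is typical. Call $Q$ \emph{covered} if it contains a typical center. Let $x_0$ be a typical index of $Q$ with the smallest $\Delta$. By~\eqref{eq:dist},
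\[
\Delta(Q)\le\sum_{x\in Q}\bigl(2\dist(x,x_0)+\Delta(x_0)\bigr)\le12c(Q)+|Q|\,\Delta(x_0).
\]
So the typical indices of $Q$ have total weight at least $(\Delta(Q)-12c(Q))/2$, and this quantity is not positive when $Q$ is covered. Thus, while $\Delta(X)>24d\,\opt$, each step covers a new class with probability at least $1/4$. The expected number of such steps is at most $4mdk$. By Markov's inequality, we end with $\Delta(X)\le24d\,\opt$ with probability at least $1/2$.

\emph{The blocks are nearly constant.}
On each nonempty block, let $\hat A$ be the value of a uniformly random entry. The expected number of errors in a block is its size times $\Pr(A_e\ne A_{e'})$, for independent uniform entries $e,e'$ of the block.

Generate $e'$ from $e$ as follows. For $i=1,2,\dots$, let $Q_i$ be the cluster of position $i$. Choose $y$ uniformly among the indices of $Q_i$ that do not occupy one of the first $i-1$ positions. Apply to the current entry the transposition of $y$ and its $i$th index.

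The final entry is uniform and independent of $e$. Each step has symmetric transition probabilities, so every intermediate entry is uniform too. Each $y$ is chosen with probability at most $1/\max\{1,|Q_i|-d+1\}\le d/|Q_i|$. If $A_e\ne A_{e'}$, then some step changes the value. Summing over blocks and steps gives
\[
\E|R|\le d\sum_{\text{clusters }Q}\frac1{|Q|}\sum_{x,y\in Q}\dist(x,y)\le3d\,\Delta(X),
\]
where the last inequality is~\eqref{eq:dist} applied through the center of $Q$. For a good clustering this is at most $72d^2\opt$. Markov's inequality finishes the proof.
\end{proof}

\section{Putting it all together: Proof of Theorem~\ref{thm:finite}}\label{sec:final}

Assume that Lemma~\ref{lem:coarse} has succeeded. We apply Sections~\ref{sec:prices}--\ref{sec:sampling} to the optimal solution $u$ and $V=\max\{\opt,1/4\}$. The algorithm knows neither $u$ nor $V$.

\subsection{Guessing a rule}

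A \emph{guessed rule} is generated as follows. For each of the $s$ tests independently, toss a fair coin.
\begin{itemize}
\item On heads, if $R\ne\emptyset$, choose a uniformly random pair $(e,x)$ with $e\in R$ and $x\in e$. Free the position of $x$ to get a fiber $f$. The data vector is $A(\cdot,f)$, with zeros where it is undefined.
\item Otherwise choose uniformly a table, a free position, and a cluster for each other position. The data vector gives each $x$ of the free sort the value of $\hat A$ on the block determined by these clusters and the cluster of $x$, or zero if that block is empty.
\end{itemize}
In both cases, the functional is obtained by substituting uniformly random labels from $K$ into the other positions of the core. Each $B_Y$ is a uniformly random linearly independent subset of $K$. Each weight is a uniformly random integer between $1$ and $s_1!$, where $s_1=s+mdr$.

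We call a probability \emph{noticeable} if it is at least $k^{-(mdr/\eps)^{\OO(d)}}$.

\begin{lemma}\label{lem:guess}
Let $\pi$ be tame. With noticeable probability, the guessed rule has the following property. There is a set $Z\supseteq Z_0$ with $|Z\setminus Z_0|\le sd$ such that every solution that agrees with $u$ on $Z$ and obeys the rule outside $Z$ is a response to $\pi$.
\end{lemma}

\begin{proof}
Let $P$ be the distribution from Section~\ref{sec:sampling}, and let $P(f)$ be the probability that the probe has fiber $f$. Let $R(f)$ be the number of indices $x\sim f$ whose entry lies in $R$, and let $R^*=\sum_fR(f)\le d|R|$. Put $\vartheta=\eps/(5000d^3)$. Call $f$ \emph{light} if $R(f)\le\vartheta P(f)R^*$, and \emph{heavy} otherwise.

\emph{Light fibers can be replaced.}
Let $A'(x,f)=\hat A(x,f)$ for light fibers and $A'(x,f)=A(x,f)$ for heavy ones. Let $h'$ be defined by~\eqref{eq:h} with $A'$ in place of $A$. The probes on any one fiber have total $\mu$-weight $1+\gamma\le2$. So for every admissible $b$,
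\[
|h'(b)-h^\pi(b)|\le2\sum_{f\text{ light}}R(f)\le2\vartheta d|R|\le\eps V/16.
\]
Apply Lemma~\ref{lem:sampling} with the values $A'$, and call a sample \emph{successful} if its conclusion holds. For a successful sample, by~\eqref{eq:K1}, the solutions $b$ of that lemma satisfy
\[
h^\pi(b)\le\Bigl(1+\frac\eps{16K_1}\Bigr)\Bigl(h^\pi(u)+\frac{\eps V}{16}\Bigr)+\frac{\eps V}{16}\le h^\pi(u)+\frac{\eps V}4.
\]
Thus they are responses.

\emph{The tests can be guessed.}
The \emph{trace} of a probe records its table, its free position and its labels. It also records its indices if the fiber is heavy, and only their clusters if the fiber is light.

A trace with a heavy fiber $f$ has $P$-probability at most $P(f)<R(f)/(\vartheta R^*)$. A guessed test produces it with probability at least $\frac12k^{-d}R(f)/R^*$. Any light trace is produced with probability at least $\frac12k^{-d}/(md\kappa^d)$. So every trace is guessed with at least $\chi$ times its $P$-probability, where
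\[
\chi=\tfrac12k^{-d}\min\{\vartheta,\,1/(md\kappa^d)\}.
\]
Hence, with probability at least $\chi^s/2$, the $s$ guessed traces are those of some successful sample. Fix such a sample, and let $Z$ be its exceptional set. The guessed functionals are those of its sampled rule, and so are the guessed data vectors outside $Z$. The sets $B_Y$ are guessed correctly with probability at least $(k+1)^{-mdr}$.

\emph{The weights can be guessed.}
We use the classical bound on weights of threshold functions~\cite{Muroga}. Let $\lambda$ be the vector of the at most $s_1$ weights of the sampled rule. Since $p=0$, every score is a sum of some of these weights. So the minimizers depend only on the signs of $\langle c,\lambda\rangle$ for vectors $c$ with entries in $\{-1,0,1\}$.

Impose $\langle c,\lambda'\rangle\ge1$ whenever $\langle c,\lambda\rangle>0$, and $\langle c,\lambda'\rangle=0$ whenever $\langle c,\lambda\rangle=0$. This polyhedron contains a multiple of $\lambda$ and lies in the positive orthant, so it has a vertex. By Cramer's rule, a positive multiple of this vertex has integer coordinates between $1$ and $s_1!$. It gives the same minimizers as $\lambda$, and is guessed with probability at least $(s_1!)^{-s_1}$.

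The product of the three probabilities is noticeable.
\end{proof}

\subsection{The final step}

It remains to label the exceptional indices, which the algorithm cannot identify. We show that each of them either lies in many entries of $R$ or can be exchanged for a similar index.

Put $\vartheta'=\eps/(576d^2n_0)$. Call an index \emph{noisy} if it lies in more than $\vartheta'|R|$ entries of $R$, and \emph{quiet} otherwise. There are at most $d/\vartheta'$ noisy indices, and we find them once. A \emph{trial} consists of four steps.
\begin{enumerate}
\item Guess $t$ rules independently. Let $\hat b^i_x$ be the first label, in a fixed order of $K$, that obeys rule $i$ at $x$. If there is none, take the first label of $L_x$. The \emph{type} of $x$ consists of its cluster and $(\hat b_x^1,\dots,\hat b_x^t)$.
\item Form a set $U$. It contains all noisy indices. For every type and every $a\in K$, it also contains $n_0$ quiet indices of this type whose lists contain $a$, or all such indices if there are fewer.
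\item Among all ways to give list labels to at most $n_0$ indices of $U$, choose one uniformly at random.
\item Give every other index $x$ the label $\hat b_x^i$, with $i$ uniform and independent for different $x$.
\end{enumerate}
We have $|U|\le d/\vartheta'+\kappa k^{t+1}n_0$. A trial takes time $k^{(mdr/\eps)^{\OO(d)}}n$.

\begin{lemma}\label{lem:trial}
With noticeable probability, a trial returns a solution of cost at most $(1+3\eps)\opt$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:guess} to the $t$ rules in turn. If rule $i$ has the property of that lemma for $\pi^{i-1}$, fix its set $Z_i$, and let $b^i$ equal $u$ on $Z_i$ and $\hat b^i$ elsewhere. Then $b^i$ is a response. So $\pi^i$ is tame by Lemma~\ref{lem:descent}, and it depends only on the first $i$ rules. Since $t$ is bounded, all $t$ rules succeed with noticeable probability. Assume that they do.

Let $Z=\bigcup_iZ_i$, so that $|Z|\le n_0$. We have $\cost(\pi^t)\le(1+\eps)V$, and outside $Z$ the fractional solution $\pi^t$ is the one used in step~4. By averaging, we can fix labels $a_y\in L_y$ for $y\in Z$ without increasing the cost. Call the result $\pi$.

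Every $y\in Z\setminus U$ is quiet. Because $y$ was not selected, $U$ contains $n_0$ quiet indices of the type of $y$ whose lists contain $a_y$. Hence we can greedily match the indices $y\in Z\setminus U$ to distinct such indices $y'\in U\setminus Z$. Indeed, each other member of $Z$ blocks at most one candidate.

Let $\psi$ be the product of the disjoint transpositions $(y\,y')$, and let $\pi'_x=\pi_{\psi x}$. Then $\pi'$ gives the label $a_y\in L_{y'}$ to $y'$. It gives $y$ its own distribution from step~4, because $y$ and $y'$ have the same type. So $\pi'$ arises from one of the at most $(k|U|+1)^{n_0}$ choices in step~3.

The permutation $\psi$ preserves clusters, and hence preserves $\hat A$. If $A_e\ne A_{\psi e}$, then one of $e$ and $\psi e$ is an entry of $R$ that contains a moved index. At most $2n_0$ indices are moved, and all are quiet. Therefore
\[
\cost(\pi')\le\cost(\pi)+\|\psi\|\le(1+\eps)V+4n_0\vartheta'|R|\le(1+2\eps)V.
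\]
By Markov's inequality, step~4 then yields cost at most $(1+3\eps)V$ with probability at least $\eps/3$. If $\opt\ge1$, then $V=\opt$. If $\opt=0$, then $(1+3\eps)V<1$ and the cost is zero.
\end{proof}

We run $T=k^{(mdr/\eps)^{\OO(d)}}$ trials, so that one of them is as in Lemma~\ref{lem:trial} with probability at least $9/10$. We must compare their results without reading all entries again. For a solution $b$,
\[
\cost(b)=\sum_e\phi(G_e(b)-\hat A_e)+\sum_{e\in R}\bigl(\phi(G_e(b)-A_e)-\phi(G_e(b)-\hat A_e)\bigr).
\]
The first sum depends only on how many indices of each cluster have each label, because the number of entries with prescribed clusters and labels is a product of falling factorials of these counts. It is computed exactly in time $\OO(n)+(mdk)^{\OO(d)}$.

The terms of the second sum lie in $[-1,1]$. By Hoeffding's inequality, $\OO(d^4\eps^{-2}\log T)$ uniform samples from $R$ estimate it within $\eps|R|/(144d^2)\le\eps\,\opt$, except with probability $1/(10T)$. We return the solution with the smallest estimate. With probability at least $4/5$ its cost is at most $(1+5\eps)\opt$.

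Together with Lemma~\ref{lem:coarse}, the success probability is at least $1/5$. Repeat the whole algorithm five times, compute the five costs exactly, and return the best solution. This succeeds with probability at least $1-(4/5)^5>2/3$. The total time is $(md)^{\OO(1)}kN+k^{(mdr/\eps)^{\OO(d)}}n$. Replacing $\eps$ by $\eps/5$ proves Theorem~\ref{thm:finite}.\qed

\end{document}
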